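\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Permutation codes of distance $n-1$ beyond the square root barrier for almost all lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M(n,n-1)$ be the largest size of a permutation code of length $n$ and minimum distance $n-1$. A set of $m$ mutually orthogonal Latin squares (MOLS) of order $n$ gives such a code with $mn$ codewords. If $n$ is not a prime power, the published constructions reach size about $n^{3/2}$ for special lengths and $n^{1.0797}$ in general. We prove
$M(p+h,p+h-1) \ge c\,p^{5/3}/(h\log 4h)$
for all large primes $p$ and $1 \le h \le p^{1/10}$. It follows that $M(n,n-1) \ge n^{97/60-\varepsilon}$ for almost all $n$. So for a typical length there are codes larger by a power of $n$ than those which $\sqrt n$ MOLS would give. The codewords are lines of the affine plane of order $p$, each altered in $3h$ points.
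\end{abstract}

\section{Introduction}
\label{sect:intro}

The Hamming distance of two permutations of an $n$-set is the number of arguments at which they differ. An \emph{$(n,d)$-PA}, or permutation code of length $n$ and distance $d$, is a set of such permutations with pairwise distances at least $d$. Its largest possible size is denoted by $M(n,d)$. We are concerned with $d=n-1$, where two codewords agree at most once.

Let $N(n)$ be the largest number of mutually orthogonal Latin squares (MOLS) of order $n$. C.J.~Colbourn, T.~Kl{\o}ve and A.C.H.~Ling \cite{CKL04} showed the first of the inequalities
$$ n\,N(n) \le M(n,n-1) \le n(n-1). $$
The upper bound is attained exactly when a projective plane of order $n$ exists, in particular for prime powers. So $M(n,n-1)$ measures how much of a plane can be realized at a given order. I.~Janiszczak and R.~Staszewski \cite{JS18} used the connection in the opposite direction and obtained new MOLS of several small orders from codes with large isometry groups.

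Little is known about the growth of either function away from prime powers. Following S.~Chowla, P.~Erd\H{o}s and E.G.~Straus \cite{CES60} and R.M.~Wilson \cite{Wi74}, T.~Beth \cite{Be83} proved $N(n) \ge n^{1/14.8}$ for large $n$. Erd\H{o}s asked whether $N(n)\ge c\sqrt n$ \cite{EP724}, which is the most that products and pairwise balanced designs can deliver. For codes, S.~Bereg and P.~Dukes \cite{BD20} proved $M(n,n-1) \ge n^{1.0797}$ for large $n$. The partition and extension method of S.~Bereg, L.~Morales and I.H.~Sudborough \cite{BMS17} gives codes of size of order $n^{3/2}$ when $n-1$ is a prime or the square of a prime power (see also \cite[Section 4]{BD20}). Thus both approaches stop when $M(n,n-1)/n$ is of order $\sqrt n$.

Here we pass this barrier for almost all lengths, that is, for all $n$ outside a set of natural density zero. We show that
$$ M(p+h,p+h-1) \ \ge\ \frac{p^{5/3}}{10^{11}\,h\log 4h} $$
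for every large prime $p$ and $1\le h\le p^{1/10}$ (Theorem~\ref{thm:main}). We deduce that, for each $\varepsilon>0$,
$$ M(n,n-1) \ \ge\ n^{97/60-\varepsilon} \quad\mbox{for almost all } n $$
(Theorem~\ref{thm:almostall}). Note that $97/60=1.616\ldots$\,.

As in \cite{BMS17} we start from lines of an affine plane, and we use that two parallel lines can afford one new agreement. In \cite{BMS17} this agreement takes place at the new symbol, where there is too little room. We fill the new rows and columns only with points through which the lines were concurrent anyway. The new agreements are placed in a large set of old cells which all chosen lines avoid.

Section~\ref{sect:pivots} describes how a line is altered and when the result is a code. In Section~\ref{sect:impr} we choose the lines and the alterations and obtain both theorems. Section~\ref{sect:known} compares them with earlier results.

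\section{Lines and pivots}
\label{sect:pivots}

Let $F$ be the field of prime order $p$. A \emph{line} is a map $\ell(x)=sx+a$ on $F$ with slope $s\ne0$. We identify a permutation with its graph, and we say that the cell $(x,y)$ lies in column $x$ and row $y$.

Fix a set $D\subseteq F$ and pairwise disjoint subsets $J_1,\ldots,J_h$ of $D$ with union $J$. The indices $e,f$ always range over $\{1,\ldots,h\}$. A set $\cL$ of lines together with maps $u_e,v_e:\cL\to J_e$ is called \emph{admissible} if the following hold for all $\ell,\ell'\in\cL$ and all $e$.
\begin{enumerate}
\item[(A)] $\ell(J)\subseteq D\setminus J$ and $\ell^{-1}(J)\subseteq D\setminus J$.
\item[(B)] If $\ell(u_e(\ell))=\ell'(u_e(\ell'))$ then $u_e(\ell)=u_e(\ell')$. If $\ell^{-1}(v_e(\ell))=\ell'^{-1}(v_e(\ell'))$ then $v_e(\ell)=v_e(\ell')$.
\end{enumerate}
For a point $(x,y)$ of $\ell$ we call
$$ (u_e(\ell),\,y) \quad\mbox{and}\quad (x,\,v_e(\ell)) $$
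its first and second \emph{$e$-cell}. The point is a \emph{pivot} if $x,y\notin D$.

\begin{proposition}
\label{prop:extension}
Let $\cL$ be admissible. Suppose that pivots $P_1(\ell),\ldots,P_h(\ell)$ have been chosen on every $\ell\in\cL$, and call the $e$-cells of $P_e(\ell)$ the $e$-cells of $\ell$. Assume that
\begin{enumerate}
\item[(i)] the $h$ pivots of each line are distinct,
\item[(ii)] lines of different slopes have no common $e$-cell for any $e$,
\item[(iii)] two distinct lines of equal slope have a common $e$-cell for at most one $e$.
\end{enumerate}
Then $M(p+h,p+h-1)\ge|\cL|$.
\end{proposition}

\begin{proof}
Adjoin new elements $\infty_1,\ldots,\infty_h$ to $F$. Let $\ell\in\cL$. For each $e$, with $u=u_e(\ell)$, $v=v_e(\ell)$ and $P_e(\ell)=(x,y)$, remove from $\ell$ the three points
$$ (u,\ell(u)),\qquad (x,y),\qquad (\ell^{-1}(v),v) $$
and insert the four cells
$$ (\infty_e,\ell(u)),\qquad (u,y),\qquad (x,v),\qquad (\ell^{-1}(v),\infty_e). $$
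The columns of the three removed points lie in $J$, $F\setminus D$ and $D\setminus J$ respectively. By (i) and the disjointness of the $J_e$, all $3h$ removed points are therefore distinct. The four inserted cells occupy the three vacated columns and column $\infty_e$ once each, and the same holds for rows. So the result is a permutation $\pi_\ell$ of $F\cup\{\infty_1,\ldots,\infty_h\}$.

The cells of $\pi_\ell$ are of three kinds: remaining points of $\ell$, \emph{border cells} with a coordinate $\infty_e$, and $e$-cells. By (A) an $e$-cell of a pivot lies on no line of $\cL$. Hence a cell common to $\pi_\ell$ and $\pi_{\ell'}$ is of the same kind in both. Moreover an $e$-cell of a pivot has exactly one coordinate in $J$. So it determines $e$, and it determines whether it is a first or a second cell.

To a remaining point of $\ell$ assign the point itself. To the border cells $(\infty_e,\ell(u))$ and $(\ell^{-1}(v),\infty_e)$ assign the removed points $(u,\ell(u))$ and $(\ell^{-1}(v),v)$. For fixed $\ell$ this assignment is injective. By (B), a common cell of $\pi_\ell$ and $\pi_{\ell'}$ of one of these two kinds is assigned the same point for both lines. So there are at most $|\ell\cap\ell'|$ such common cells.

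Let $\ell\ne\ell'$. If the slopes differ, then $|\ell\cap\ell'|=1$, and by (ii) there is no further common cell. If the slopes are equal, then $\ell\cap\ell'=\emptyset$, and by (iii) all common cells are $e$-cells for a single $e$. The two $e$-cells cannot both be common, since then $P_e(\ell)=P_e(\ell')$. In either case $\pi_\ell$ and $\pi_{\ell'}$ agree at most once.
\end{proof}

\section{Improvements}
\label{sect:impr}

Let $p$ be a large prime and $1\le h\le p^{1/10}$. All estimates below are uniform in $h$, and logarithms are natural. Put
$$ L=\frac{p^{1/6}}{\sqrt h},\qquad K=\frac{p}{(hL)^2}=\frac{p^{2/3}}{h},\qquad \theta=\frac{L}{\sqrt p}, $$
$$ \rho=\frac1{200\sqrt h},\qquad T=\Big\lceil \frac{100\log 4h}{\rho}\Big\rceil. $$
We record that
\begin{equation}
\label{eq:sizes}
\frac hL\le p^{-1/60},\qquad K\ge p^{17/30},\qquad (hL)^2\le p^{13/30},\qquad \theta p=K\sqrt h,\qquad \frac\rho\theta=\frac{p^{1/3}}{200}.
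\end{equation}
By the first inequality and the prime number theorem there are distinct primes $L_1,\ldots,L_h$ in $[L,2L]$. Let $J_1,\ldots,J_h$ be disjoint intervals of integers in $[1,2hL]$ with $|J_e|=L_e$. Let $D$ be the set of integers in $[1,3p/100]$. We regard these sets as subsets of $F$.

\subsection*{The lines}

For $t\in F\setminus\{0\}$ let
$$ \Lambda_t=\{(z_1,z_2)\in\Z^2 \mid z_1+tz_2\equiv0 \pmod p\}. $$
This is a lattice of determinant $p$. Call $t$ \emph{good} if $\Lambda_t$ has no nonzero vector in $[-100L,100L]^2$. Such a vector would have $z_2\not\equiv0 \pmod p$ and would determine $t$. Hence only $O(L^2)$ elements are not good.

\begin{proposition}
\label{prop:lattice}
Let $t$ be good and let $Q$ be a closed axis-parallel square of side $d\ge p/(4L)$. Then
$$ \frac{d^2}{2p}\le|\Lambda_t\cap Q|\le\frac{2d^2}{p}. $$
\end{proposition}

\begin{proof}
A reduced basis $g_1,g_2$ of $\Lambda_t$ satisfies $|g_1|\le|g_2|$ and $|g_1||g_2|\le 2p/\sqrt3$ in the Euclidean norm. As $|g_1|>100L$, both vectors have length at most $p/(80L)$. So the parallelogram which they span has area $p$ and diameter at most $p/(40L)\le d/10$. Its translates by the points of $\Lambda_t\cap Q$ cover the square of side $0.8d$ concentric with $Q$, and they lie in the concentric square of side $1.2d$. Now compare areas.
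\end{proof}

\begin{proposition}
\label{prop:slopes}
There are a set $S\subseteq F\setminus\{0\}$ of size $\lfloor \theta p/(20T)\rfloor$ and integers $w_e\not\equiv0\pmod{L_e}$ such that every $s\in S$ has the following properties.
\begin{enumerate}
\item[(a)] The least positive representatives of $s$ and $s^{-1}$, which we denote by $s$ and $\bar s$, are at most $p/(200hL)$.
\item[(b)] $sL_f/L_e$ is good for all $e,f$. In particular $s$ is good.
\item[(c)] $s\not\equiv w_e$ and $\bar s\not\equiv w_e \pmod{L_e}$ for all $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use a standard consequence of Weil's bound for Kloosterman sums \cite[Section 3.1]{Sh12}: for an integer $1\le X<p$, the congruence $xy\equiv1\pmod p$ has $X^2/p+O(p^{1/2+o(1)})$ solutions with $1\le x,y\le X$. By (\ref{eq:sizes}) the set $S_0$ of slopes satisfying (a) therefore has $(1+o(1))K/40000$ elements.

Condition (b) excludes $O(h^2L^2)=o(K)$ slopes. For each $e$, averaging gives a nonzero residue $w_e$ for which (c) excludes at most $2|S_0|/(L_e-1)$ slopes of $S_0$. In total these are $O(Kh/L)=o(K)$ slopes. Since $\theta p/(20T)\le K/400000$, enough slopes remain.
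\end{proof}

Let $\cL$ consist of the lines $\ell(x)=sx+a$ with
$$ s\in S,\qquad (a,b)\in\Lambda_s\cap[p/100,\,p/50]^2 . $$
We call $(a,b)$ the \emph{vector} of $\ell$. Given $s$, either coordinate determines the other, and $\ell^{-1}(y)=\bar sy+b$. Proposition~\ref{prop:lattice} gives
\begin{equation}
\label{eq:lines}
|\cL|\ge |S|\,p/20000 .
\end{equation}
For $u,v\in J$ the integers $su+a$ and $\bar sv+b$ lie in $(p/100,3p/100]$ by (a). So (A) holds. By (c) there are unique $u_e(\ell),v_e(\ell)\in J_e$ with
$$ s\,u_e(\ell)+a\equiv w_e\,u_e(\ell),\qquad \bar s\,v_e(\ell)+b\equiv w_e\,v_e(\ell) \pmod{L_e}. $$
The left hand sides are the least positive representatives of $\ell(u_e(\ell))$ and $\ell^{-1}(v_e(\ell))$. Since $w_e$ is invertible modulo $L_e$, (B) follows. Thus $\cL$ is admissible, and so is each of its subsets.

For fixed $e$ and $s$ we can write
$$ u_e(\ell)=U(a),\qquad v_e(\ell)=V(b), $$
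where $U=U_{e,s}$ and $V=V_{e,s}$ are bijections from $\Z/L_e\Z$ to $J_e$. Again for fixed $e$ and $s$ put
\begin{align*}
\Omega&=\{(\lambda_1,\lambda_2)\in\Lambda_s\cap[-p/3,p/3]^2 \mid \lambda_2\equiv0 \pmod{L_e}\},\\
\Omega'&=\{(\mu_1,\mu_2)\in\Lambda_s\cap[-p/3,p/3]^2 \mid \mu_1\equiv0 \pmod{L_e}\}.
\end{align*}
A vector of either set is determined by any one of its coordinates modulo $p$. Finally, for $\ell\in\cL$ with vector $(a,b)$, let $\Gamma_e(\ell)$ be the set of the other lines of $\cL$ with the same slope whose vector $(a',b')$ satisfies $a'\equiv a$ or $b'\equiv b \pmod{L_e}$.

\begin{proposition}
\label{prop:counts}
\begin{enumerate}
\item[(a)] At most $\theta^{-2}$ vectors $\lambda\in\Omega$ have $\lambda_1$ in a given class modulo $L_e$. At most $\theta^{-2}$ vectors $\mu\in\Omega'$ have $\mu_2$ in a given class modulo $L_e$.
\item[(b)] The vector of each line of $\cL$ of slope $s$ has at least $\theta^{-2}/32$ representations $\lambda+\mu$ with $\lambda\in\Omega$ and $\mu\in\Omega'$.
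\item[(c)] $|\Gamma_e(\ell)\cap\Gamma_f(\ell)|\le20\,\theta^{-2}$ for $e\ne f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Recall that $\theta^{-2}=p/L^2$. Since $p\Z^2\subseteq\Lambda_s$ and $L_e\ne p$, every class of $\Z^2$ modulo $L_e$ meets $\Lambda_s$ in a coset of $L_e\Lambda_s$. After translating and dividing by $L_e$, Proposition~\ref{prop:lattice} shows that a square of side $d\ge p/2$ contains between $d^2/(2pL_e^2)$ and $2d^2/(pL_e^2)$ points of this coset. With $d=2p/3$ we get (a).

With $d=p/2$ we find at least $p/(32L^2)$ vectors $\lambda\in\Lambda_s\cap[-p/4,p/4]^2$ congruent to $(a,0)$ modulo $L_e$. For each of them $\lambda\in\Omega$ and $(a,b)-\lambda\in\Omega'$. This is (b).

For (c) there are four pairs of congruences to consider. At most $2p/L^2$ lines of slope $s$ have $a'\equiv a\pmod{L_eL_f}$, and the same holds for $b'\equiv b\pmod{L_eL_f}$. If $a'\equiv a\pmod{L_e}$ and $b'\equiv b\pmod{L_f}$, then
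$$ \Big(\frac{a'-a}{L_e},\frac{b'-b}{L_f}\Big)\in\Lambda_{sL_f/L_e}\cap[-p/L,p/L]^2 . $$
As $sL_f/L_e$ is good, there are at most $8p/L^2$ such vectors. The fourth case follows by exchanging $e$ and $f$.
\end{proof}

\subsection*{The pivots}

We choose pivots by a random process. Its steps are the triples $(e,s,r)$ with $s\in S$ and $1\le r\le T$, taken in lexicographic order. At step $(e,s,r)$ we make the following choices, independently of each other and of all earlier steps:
\begin{itemize}
\item subsets $Z\subseteq\Omega$ and $Z'\subseteq\Omega'$, each vector being included independently with probability $\theta$,
\item a uniformly distributed element $c\in F$,
\item a set of \emph{active} lines, each line of $\cL$ of slope $s$ being active independently with probability $\rho$.
\end{itemize}
The step \emph{claims} the cells
$$ \big(U(\lambda_1),\,c+\lambda_1\big)\quad(\lambda\in Z)
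\qquad\mbox{and}\qquad
\big(\bar sc+\mu_2,\,V(\mu_2)\big)\quad(\mu\in Z'), $$
as first and second cells respectively.

Suppose that $\ell$ is active and that its vector can be written as $(a,b)=\lambda+\mu$ with $\lambda\in Z$ and $\mu\in Z'$. Take the lexicographically first such pair and call
$$ (x,y)=(\bar sc+\mu_2,\ c+\lambda_1) $$
the \emph{candidate} of $\ell$. It lies on $\ell$, because $sx+a=c-\mu_1+a=y$ in $F$. We have $\lambda_1\equiv a$ and $\mu_2\equiv b\pmod{L_e}$. So the two $e$-cells of the candidate are the cells claimed for $\lambda$ and $\mu$. If the candidates of two lines $\ell\ne\ell'$ at this step have the same first cell, then they use the same $\lambda$. If they have the same second cell, then they use the same $\mu$. In both cases $\ell'\in\Gamma_e(\ell)$.

A \emph{neighbour} of $\ell$ at this step is a line $\ell'\ne\ell$ such that, for some $f<e$, the pivots $P_f(\ell)$ and $P_f(\ell')$ are defined and have a common $f$-cell. If $P_e(\ell)$ is not yet defined, we let it be the candidate of $\ell$ provided that
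\begin{enumerate}
\item[(P1)] $x,y\notin D$ and $(x,y)$ is not an earlier pivot of $\ell$,
\item[(P2)] no earlier step has claimed the first $e$-cell of the candidate as a first cell, or its second $e$-cell as a second cell,
\item[(P3)] no neighbour of $\ell$ has a candidate at this step with the same first or the same second $e$-cell.
\end{enumerate}
By (P2), two pivots with a common $e$-cell were chosen at the same step. In particular their lines have the same slope, and by (P3) these lines have no common $f$-cell with $f<e$. Together with (P1) this shows that, for every outcome of the process, the set $\cL'$ of lines which receive all $h$ pivots satisfies the hypotheses of Proposition~\ref{prop:extension}.

\begin{proposition}
\label{prop:random}
For some outcome of the process $|\cL'|\ge|\cL|/2$.
\end{proposition}

\begin{proof}
Call a step $(f,s,r)$ \emph{overloaded} if one of the following happens in it.
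\begin{enumerate}
\item[(O1)] It claims more than $2/\theta$ first cells in some column, or more than $2/\theta$ second cells in some row.
\item[(O2)] For some $\ell\in\cL$ of slope $s$, some $e\ne f$, some $\nu\in\Lambda_s\cap[-p/3,p/3]^2$ and some $W\in\{Z,Z'\}$, more than $40\rho/\theta$ active lines in $\Gamma_e(\ell)\cap\Gamma_f(\ell)$ have their vector in $\nu+W$.
\end{enumerate}
Each number counted here is a sum of independent indicator variables. By Proposition~\ref{prop:counts}(a) and (c), its mean is at most $1/\theta$ in (O1) and at most $20\rho/\theta$ in (O2). Chernoff's inequality says that such a sum with mean at most $m$ exceeds $2m$ with probability at most $\exp(-m/3)$. Both values of $m$ are at least $p^{1/3}/10$, and there are only $p^{O(1)}$ sums in the whole process. So with probability $1-o(1)$ no step is overloaded.

Fix an index $e$, a line $\ell$ with slope $s$ and vector $(a,b)$, and a step $(e,s,r)$. Condition on any history of the earlier steps in which none was overloaded and $P_e(\ell)$ is still undefined. We claim that $P_e(\ell)$ is defined at this step with probability at least $\rho/100$. The line is active with probability $\rho$, and we condition on this as well.

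The events ``$\lambda\in Z$ and $(a,b)-\lambda\in Z'$'' are independent for distinct $\lambda$. By Proposition~\ref{prop:counts}(b), a candidate exists with probability at least
$$ 1-(1-\theta^2)^{\theta^{-2}/32}\ge1-\exp(-1/32)\ge0.03 . $$
Given $Z$ and $Z'$, each of its coordinates is uniformly distributed on $F$, since $c$ is. The earlier steps have claimed at most $2|S|T/\theta\le p/10$ first cells in column $u_e(\ell)$, because only steps with index $e$ claim first cells there. The same bound holds for second cells in row $v_e(\ell)$. So, given that a candidate exists, (P1) or (P2) fails with probability at most
$$ 2\Big(\frac3{100}+\frac1{10}\Big)+\frac hp\le\frac13 . $$
Thus with probability at least $0.02$ there is a candidate satisfying (P1) and (P2).

Only neighbours in $\Gamma_e(\ell)$ can violate (P3). Let $\ell'$ be such a neighbour, with a common $f$-cell, where $f<e$. Then $\ell'\in\Gamma_f(\ell)$, and $\ell'$ was active at the step at which $P_f(\ell)$ was chosen. If $\ell$ used the pair $\lambda,\mu$ at that step, then the vector of $\ell'$ lies in $\lambda+Z'$ or in $\mu+Z$, where $Z,Z'$ are the sets of that step. Since (O2) did not occur, each $f$ contributes at most $80\rho/\theta$ such neighbours. So there are at most $80h\rho/\theta$ in all.

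Return to the present step and let $(a',b')$ be the vector of one of these neighbours. If its candidate has the same first cell as that of $\ell$, then it is active and there is a $\lambda\in\Omega$ with $\lambda_1\equiv a\pmod{L_e}$ such that
$$ \lambda\in Z,\qquad (a,b)-\lambda\in Z',\qquad (a',b')-\lambda\in Z'. $$
The last two vectors are distinct. By Proposition~\ref{prop:counts}(a) the probability is at most $\rho\cdot\theta^{-2}\cdot\theta^3=\rho\theta$. The same bound holds for second cells. Hence the probability that $\ell$ has a candidate violating (P3) is at most
$$ \frac{80h\rho}{\theta}\cdot2\rho\theta=160h\rho^2=0.004 . $$
As $0.02-0.004\ge1/100$, the claim follows.

Apply the claim for $r=1,\ldots,T$ in turn. The probability that no step is overloaded and $P_e(\ell)$ is never defined is at most
$$ (1-\rho/100)^T\le\frac1{4h}. $$
Summing over $e$, we see that $\ell\notin\cL'$ has probability at most $1/4+o(1)$. So the expected size of $\cL'$ is at least $|\cL|/2$.
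\end{proof}

For large $p$ we have
$$ |S|=\Big\lfloor \frac{K\sqrt h}{20T}\Big\rfloor\ge\frac{K}{5\cdot10^5\log 4h}. $$
By (\ref{eq:lines}) and Propositions~\ref{prop:extension} and~\ref{prop:random} there is a $(p+h,p+h-1)$-PA with at least $|S|\,p/40000$ codewords. Since $pK=p^{5/3}/h$, we have obtained the following bound.

\begin{theorem}
\label{thm:main}
There is a constant $p_0$ such that for every prime $p\ge p_0$ and every integer $h$ with $1\le h\le p^{1/10}$,
$$ M(p+h,\,p+h-1)\ \ge\ \frac{p^{5/3}}{10^{11}\,h\log 4h}. $$
\end{theorem}

\subsection*{Almost all lengths}

C.~Jia \cite{Jia96} proved that, for each $\delta>0$, the interval $[m,m+m^{1/20+\delta}]$ contains a prime for all positive integers $m$ outside a set of density zero. Fix $0<\delta<1/20$. For large $X$ put $H=\lceil(2X)^{1/20+\delta}\rceil+1$ and apply this result to $m=n-H$. It shows that all but $o(X)$ integers $n\in[X,2X]$ can be written as $n=p+h$ with $p$ prime and $1\le h\le H$. Here $p\ge n/2$ and $H\le p^{1/10}$. So Theorem~\ref{thm:main} gives $M(n,n-1)\ge n^{5/3-1/20-2\delta}$ for these $n$. As $\delta$ is arbitrarily small, we arrive at our second result.

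\begin{theorem}
\label{thm:almostall}
For every $\varepsilon>0$ the inequality
$$ M(n,n-1)\ \ge\ n^{97/60-\varepsilon} $$
holds for all $n$ outside a set of natural density zero.
\end{theorem}

\begin{remark}
If the gap after a prime $p$ is always $p^{o(1)}$, as Cram\'er's conjecture predicts, then Theorem~\ref{thm:main} gives $M(n,n-1)\ge n^{5/3-o(1)}$ for all $n$. Unconditionally our argument does not cover every large $n$.
\end{remark}

\section{Some remarks on known results}
\label{sect:known}

In the simple partition and extension method \cite{BMS17}, applied to the parallel classes of a plane of order $p$, the $i$-th class receives a set $A_i$ of columns and a set $B_i$ of rows. The sets $A_i$ are pairwise disjoint, and so are the $B_i$. Apart from one additional class, a line is kept only if it meets $A_i\times B_i$. The resulting code of length $p+1$ has at most
$$ p+\sum_i\min\{p,\,|A_i||B_i|\}\ \le\ p+\sqrt p\sum_i\sqrt{|A_i||B_i|}\ \le\ p+p^{3/2} $$
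codewords, whichever partitions are used. Theorem~\ref{thm:main} gives order $p^{5/3}$ for this length, and for $p+h$ with any fixed $h$. The sequential and parallel versions of the method in \cite{BMMS20} also add several symbols, but they are used there for distances smaller than $n-1$.

If $p\equiv5\pmod8$, then $n=p+1\equiv6\pmod 8$ is not a sum of two squares. By the theorem of R.H.~Bruck and H.J.~Ryser \cite{BR49} there is no projective plane of order $n$. So $M(n,n-1)\ge c\,n^{5/3}$ holds, with an absolute constant $c>0$, for infinitely many orders at which a plane is known not to exist.

To obtain Theorem~\ref{thm:almostall} from MOLS one would need $N(n)\ge n^{37/60-\varepsilon}$ for almost all $n$, an exponent above the one in the question of Erd\H{o}s. We do not show that our codes split into Latin squares as the codes in \cite{JS18} do, and we prove no new bound for $N(n)$. The constants have not been optimized, and the theorems do not affect the tables for small $n$.

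\end{document}
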